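# The Comparison Principle for Curvature Equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove the comparison principle for viscosity solutions of the special Lagrangian curvature equation of any phase, answering a question of Harvey and Lawson. The result holds over Euclidean space, over symmetric spaces and over manifolds of non-negative sectional curvature. When the phase is supercritical, it holds over every Riemannian manifold. We deduce a necessary and sufficient condition for the solvability of the Euclidean Dirichlet problem. Finally, in symmetric spaces and in non-negative curvature, we determine the domains over which comparison holds for every elliptic equation in the principal curvatures.

## 1 - Introduction.

### 1.1 Curvature Equations and Uniqueness.

Two smooth graphs which satisfy the same elliptic relation between their principal curvatures, and which have the same boundary, coincide. For viscosity solutions this is not evident. The equation has no zeroth order term, it depends non-linearly on the gradient, and it degenerates where the slope or a principal curvature becomes infinite.

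The viscosity theory of curvature equations was developed by Trudinger [12]. Uniqueness for classes of such equations was obtained there and by Cranny [3], and Barles and Busca [1] treated equations without zeroth order term under structure conditions. For mean curvature, Ohnuma and Sakaguchi [8] proved comparison for semicontinuous functions by inserting classical solutions between them. This method needs a regularity theory, which is unavailable in general.

Harvey and Lawson [5, §17] considered the following general setting. Let $X$ be a connected Riemannian manifold of dimension $n\geq2$. Let $\Omega\subset X$ be a relatively compact open set with non-empty boundary. A **curvature set** is a closed, non-empty, proper subset $F\subset\mathbb R^n$ which is invariant under permutations and satisfies $F+[0,\infty)^n\subset F$. For a $C^2$ function $\varphi$, let $\kappa[\varphi]$ be the principal curvatures of its graph in $X\times\mathbb R$, signed so that convex functions have non-negative curvatures.

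An upper semicontinuous function $u$ is a **subsolution** if $\kappa[\varphi]\in F$ wherever $u-\varphi$ has a local maximum in $\Omega$. A lower semicontinuous function $v$ is a **supersolution** if $\kappa[\varphi]\notin\operatorname{Int}F$ wherever $v-\varphi$ has a local minimum in $\Omega$. A **solution** is both. We say that **comparison holds** for $F$ over $\Omega$ if, for all such $u,v:\overline\Omega\to\mathbb R$:
$$u\leq v\ \text{ on }\partial\Omega\quad\Longrightarrow\quad u\leq v\ \text{ in }\Omega.$$

Our main example is the special Lagrangian curvature of Smith [11]:
$$\Theta(\kappa)=\sum_{i=1}^n\arctan\kappa_i,\qquad F_\theta=\{\Theta\geq\theta\},\qquad|\theta|<n\pi/2.$$
The phase $\theta$ is **supercritical** if $|\theta|>(n-2)\pi/2$. For counterexamples to regularity, see Qiu and Tao [9]. Harvey and Lawson proved existence theorems and a weak form of comparison in [5]. In the introduction to [7], they record that comparison for $F_\theta$ is an open question, already for $X=\mathbb R^n$.

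### 1.2 Principal Results - Special Lagrangian Curvature.

**Theorem 1.1 (Comparison).** *Comparison holds for $F_\theta$ over every $\Omega$ in each of the following cases:*

*(i) $\theta$ is arbitrary, and $X$ is a symmetric space or has non-negative sectional curvature;*

*(ii) $\theta$ is supercritical, and $X$ is arbitrary.*

*Remark:* Case (i) answers the question of [7]. We do not settle the case where $|\theta|\leq(n-2)\pi/2$ and $X$ is arbitrary.

**Theorem 1.2 (Strong Comparison).** *Let $X$ be arbitrary, let $\Omega$ be connected and let $\theta$ be supercritical. Let $u\leq v$ be a subsolution and a supersolution for $F_\theta$, one of which is locally Lipschitz. Then either $u<v$ or $u=v$ throughout $\Omega$.*

Comparison yields an analogue of Serrin's theorem [10] for constant mean curvature.

**Theorem 1.3 (Dirichlet Problem).** *Let $\Omega\subset\mathbb R^n$ be bounded and smooth. Let $\mu_1,\dots,\mu_{n-1}$ be the principal curvatures of $\partial\Omega$, signed to be positive for balls. Every continuous function on $\partial\Omega$ extends to a solution $u\in C(\overline\Omega)$ for $F_\theta$ if and only if, at every point of $\partial\Omega$:*
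$$\sum_{i=1}^{n-1}\arctan\mu_i\geq|\theta|.$$
*The solution is then unique.*

### 1.3 Principal Results - General Curvature Equations.

Consider the following condition on $\Omega$:

**(C)** every compact subset of $\Omega$ has a neighbourhood carrying a smooth function with positive definite Hessian.

It holds for all domains of Euclidean space, of symmetric spaces of non-compact type, and of the open hemisphere.

**Theorem 1.4.**

*(i) Let $X$ be a symmetric space or have non-negative sectional curvature. Comparison holds over $\Omega$ for every curvature set if and only if (C) holds.*

*(ii) Let $X$ be arbitrary. Comparison holds over $\Omega$ for every curvature set which is a cone if and only if (C) holds.*

*(iii) There is a domain in a Cartan–Hadamard surface over which comparison fails for some curvature set.*

*Remark:* No concavity, homogeneity or strict ellipticity is assumed in (i). By (iii), its hypothesis on $X$ cannot be dropped.

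### 1.4 Structure of This Paper.

The use of parallel hypersurfaces as a regularisation goes back to [12]. We take them with respect to an auxiliary metric, chosen so that subsolutions become strict.

(i) In part 2, we show that such a metric prevents two graphs from touching along a compact set.

(ii) In part 3, we construct these metrics and prove Theorem 1.1(i).

(iii) In part 4, we prove Theorems 1.2 and 1.1(ii).

(iv) In part 5, we prove Theorem 1.3.

(v) In part 6, we give the examples which complete Theorem 1.4.

## 2 - Definitions and Focusing Metrics.

### 2.1 Closed Sets and Their Curvatures.

Let $N=X\times\mathbb R$, with vertical coordinate $z$. Unless stated otherwise, geometric quantities refer to the product metric. A hypersurface with unit normal $\nu$ has shape operator $A=-\nabla\nu$. We write $\nu_z=\langle\nu,\partial_z\rangle$ and $\mathbf 1=(1,\dots,1)$.

The **dual** of $F$ is the curvature set $\widetilde F=-(\mathbb R^n\setminus\operatorname{Int}F)$. Thus $\widetilde F_\theta=F_{-\theta}$, and $v$ is a supersolution for $F$ exactly when $-v$ is a subsolution for $\widetilde F$.

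Let $E$ be a relatively closed subset of an open subset of $N$. We call $E$ an **$F$-set** if the following holds. Whenever $f$ is smooth, $df(p)\neq0$ and $f|_E$ has a local maximum at $p$, the principal curvatures at $p$ of the level set of $f$, with normal $\nabla f/|\nabla f|$, lie in $F$. Vertical level sets are allowed.

**Lemma 2.1.** *The subgraph $\{z\leq u(x)\}$ of a subsolution is an $F$-set in $\Omega\times\mathbb R$. The epigraph $\{z\geq v(x)\}$ of a supersolution is an $\widetilde F$-set.*

**Proof:** By reflection, it suffices to treat the subgraph $E$. Let $f$ and $p=(x_0,z_0)$ be as above. If $\partial_zf(p)>0$, the level set is a graph touching $u$ from above, and there is nothing to prove.

In general, work in coordinates. Let $E_0$ be the part of $E$ over a closed coordinate ball about $x_0$. After subtracting $|\cdot-p|^4$ from $f$, we may assume that $p$ is its only maximum on $E_0\cap\overline B$, for a small ball $B$ about $p$. Define:
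$$C_\epsilon=\{(\xi,-s):|\xi|\leq\epsilon s\}.$$
Since $z$ is bounded above on $E_0$, the set $E_0+C_\epsilon$ is closed. Let $q_\epsilon=p_\epsilon+(\xi_\epsilon,-s_\epsilon)$, with $p_\epsilon\in E_0$, maximise $f$ on $(E_0+C_\epsilon)\cap\overline B$. As $\epsilon\to0$, $s_\epsilon$ stays bounded, so $\xi_\epsilon\to0$. Since $q_\epsilon-(\xi_\epsilon,0)\in E_0$, it follows that $q_\epsilon\to p$.

Now $q_\epsilon+C_\epsilon\subset E_0+C_\epsilon$. Hence $\partial_zf\geq\epsilon|\partial_xf|$ at $q_\epsilon$, and so $\partial_zf(q_\epsilon)>0$. The first case thus applies to $f(\cdot+(\xi_\epsilon,-s_\epsilon))$ at $p_\epsilon$. The metric does not depend on $z$, so the resulting curvatures converge to those of $f$ at $p$. Since $F$ is closed, the lemma follows. $\square$

### 2.2 Focusing Metrics.

Let $h$ be a second Riemannian metric on $N$, and let $\gamma:[0,\ell]\to N$ be a unit speed $h$-geodesic. An **$h$-parallel family** along $\gamma$ is a family of germs of smooth hypersurfaces $\Sigma_t\ni\gamma(t)$ whose velocity is the $h$-unit normal $Y$, with $Y=\dot\gamma$ along $\gamma$.

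Let $\nu(t)$ be the unit normal of $\Sigma_t$ at $\gamma(t)$ on the side of $\dot\gamma$, and let $\kappa(t)$ be its principal curvatures. Both are taken *for the product metric*. The vector $\nu(t)$ depends only on $\dot\gamma(t)$, and we call it the **normal** of $\gamma$.

**Definition 2.2.** Let $\mathcal U=-\mathcal U$ be an open subset of the unit tangent bundle of $N$. We say that $h$ is **focusing** for $F$ over $\mathcal U$ if there is $c>0$ with the following property. For every $h$-parallel family with $\ell\leq1$ and with $\nu(t)\in\mathcal U$ for all $t$:
$$\kappa(0)\in F\ \Longrightarrow\ \kappa(\ell)-c\ell\mathbf 1\in F,$$
and likewise with $\widetilde F$ in place of $F$.

By a convex ball we mean a strongly convex $h$-ball of diameter at most $1$ in which $d_h$ is smooth off the diagonal. Every point lies in such a ball.

**Lemma 2.3.** *Let $h$ be focusing for $F$ over $\mathcal U$. Let $E$ be an $F$-set and let $E'$ be an $\widetilde F$-set in a convex ball. Suppose that $d_h$ has a positive local minimum on $E\times E'$ at $(p,p')$. Then the normal of the geodesic from $p$ to $p'$ does not remain in $\mathcal U$.*

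**Proof:** Suppose that it does. Replace $E$ and $E'$ by compact neighbourhoods of $p$ and $p'$ in these sets, so that the minimum, $2\delta$ say, is global. Let $d=d_h(E,\cdot)$ and $d'=d_h(E',\cdot)$, and let $q$ be the midpoint of the geodesic. Then $d+d'\geq2\delta$, with equality at $q$. Near $q$, both functions are minima of compact families of smooth functions, and are thus semiconcave.

The only point of $E$ nearest to $q$ is $p$, since another would give a broken geodesic of length $2\delta$ from $E$ to $p'$. The points of $E$ nearest to $y$ therefore tend to $p$ as $y\to q$. The same is true of $E'$ and $p'$.

**First step: The level sets of $d$ are strict subsolutions.**

Let $y$ be a point near $q$ at which $d$ has a second order expansion. Let $\ell=d(y)$, and let $\gamma:[0,\ell]\to N$ be the geodesic from a nearest point $x\in E$ to $y$. In coordinates, let $f$ be the second order Taylor polynomial of $d$ at $y$, minus $2\tau|\cdot-y|^2$, where $\tau>0$. The germ $\Sigma=\{f=\ell\}$ has $h$-unit normal $\dot\gamma(\ell)$ at $y$. On $\Sigma$, for $0\leq t<\ell$:
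$$d_h(\gamma(t),\cdot)\geq d-t\geq\ell-t+\tau|\cdot-y|^2.$$
The distance from $\gamma(t)$ thus has a non-degenerate minimum on $\Sigma$ at $y$, so $\gamma(t)$ is not a focal point of $\Sigma$. Consequently $\Sigma=\Sigma_\ell$ belongs to an $h$-parallel family along $\gamma$, which extends to small negative $t$.

Near $x$, the $\Sigma_t$ are the level sets of a smooth function $t$. Each point of $\Sigma_t$ lies within distance $\ell-t$ of $\Sigma$, and $d\geq\ell$ on $\Sigma$. Hence $t\leq0$ on $E$ near $x$. It follows that $\kappa(0)\in F$, and so $\kappa(\ell)-c\ell\mathbf 1\in F$.

Let $\kappa(y)$ denote the eigenvalues of $-\operatorname{Hess}d/|\nabla d|$ on $(\nabla d)^\perp$ at $y$. Letting $\tau\to0$ gives:
$$\kappa(y)-c\,d(y)\mathbf 1\in F.$$
In the same way, the corresponding eigenvalues $\kappa'(y)$ for $d'$ lie in $\widetilde F$.

**Second step: We compare the two level sets.**

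A semiconcave function has a second order expansion almost everywhere (Alexandrov). Moreover, near a strict local minimum, the minimum points of its small linear perturbations form a set of positive measure (Jensen). See [2, Theorem A.2 and Lemma A.3].

Apply these results to $d+d'+|\cdot-q|^4$. We obtain points $y_j\to q$ at which both $d$ and $d'$ have second order expansions, and:
$$\nabla(d+d')\to0,\qquad\operatorname{Hess}(d+d')\geq-o(1).$$
Both Hessians are bounded above, and hence bounded. Along a subsequence, $\kappa(y_j)\to\kappa$ and $\kappa'(y_j)\to\kappa'$, where:
$$\kappa-c\delta\mathbf 1\in F,\qquad\kappa'\in\widetilde F,\qquad-\kappa'\geq\kappa\ \text{ after reordering}.$$
The first and last relations give $-\kappa'\in\operatorname{Int}F$, which contradicts the second. $\square$

### 2.3 Compact Contact.

We say that a subsolution $u$ and a supersolution $v$ have **compact contact** if $u\leq v$ and $Z=\{u=v\}$ is a non-empty compact subset of $\Omega$. If comparison fails, then adding $\max(u-v)>0$ to $v$ produces such a pair. The subgraph $E$ of $u$ and the epigraph $E'$ of $v$ then meet in a compact set $\Gamma$, the graph of $u|_Z$.

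**Lemma 2.4.** *Let $u$ and $v$ have compact contact, and let $U$ be an open neighbourhood of $\Gamma$.*

*(i) No metric is focusing for $F$ over the whole unit bundle of $U$.*

*(ii) Suppose that, for some $\eta>0$, a metric is focusing for $F$ over the subset $\{|\nu_z|<\eta\}$ of this bundle. Then every point of $Z$ has a neighbourhood in which, for some $C$:*
$$u(x)-v(y)\leq C\,d(x,y).\tag{2.1}$$

**Proof:** Let $h$ be the metric in question, and let $V\subset U\cap(\Omega\times\mathbb R)$ be a compact neighbourhood of $\Gamma$. For $t\geq0$, define:
$$D(t)=\min\{d_h(p,p'+t\partial_z):p\in E\cap V,\ p'\in E'\cap V\}.$$
This function is locally Lipschitz, vanishes at $0$, and is positive for $t>0$. As $t\to0$, minimising pairs accumulate only on the diagonal of $\Gamma$. For small $t$, Lemma 2.3 therefore applies to $E$ and $E'+t\partial_z$. This proves (i).

In case (ii), the normal of the minimising geodesic satisfies $|\nu_z|\geq\eta$ somewhere. Since the geodesic is short, $|\nu_z|\geq\eta/2$ at its final point. Moreover $\nu_z\geq0$ there, because $E'$ is stable under upward translation. The derivative of $s\mapsto d_h(p,p'+s\partial_z)$ at $s=t$ is thus at least some fixed $c>0$. This function touches $D$ from above at $t$. Hence $D'\geq c$ almost everywhere near $0$, and $D(t)\geq ct$ for small $t$.

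Now let $x$ and $y$ be close to $x_0\in Z$, with $t=u(x)-v(y)>0$. By semicontinuity, $u(x)$ and $v(y)$ are both close to $u(x_0)$. Taking $p=(x,u(x))$ and $p'=(y,v(y))$ gives $ct\leq D(t)\leq C\,d(x,y)$. $\square$

## 3 - Construction of Focusing Metrics.

### 3.1 The Variation of Principal Curvatures.

Let a hypersurface $\Sigma$ move with velocity $Y=\phi\nu+T$, where $T$ is tangential. The classical variation formula (compare [11]) is:
$$\dot A=\operatorname{Hess}^\Sigma\phi+\phi\,(A^2+R(\cdot,\nu)\nu)+\mathcal L_TA.$$
Let $e$ be a unit eigenvector of $A$ with eigenvalue $\kappa$, and let $R_e$ be the sectional curvature of the plane spanned by $e$ and $\nu$. Define:
$$Q(Y)=\langle\dot Ae,e\rangle=\operatorname{Hess}^\Sigma\phi(e,e)+\phi(\kappa^2+R_e)+\langle(\nabla_TA)e,e\rangle.$$
Then $Q(\nu)=\kappa^2+R_e$, and $Q$ vanishes on Killing fields. For every function $\rho$ on $\Sigma$:
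$$Q(\rho Y)=\rho\,Q(Y)+2e(\rho)e(\phi)+\phi\operatorname{Hess}^\Sigma\rho(e,e).\tag{3.1}$$
When $\rho$ is defined on $N$, we also have $\operatorname{Hess}^\Sigma\rho(e,e)=\operatorname{Hess}\rho(e,e)+\kappa\,\nu(\rho)$.

The ordered principal curvatures are Lipschitz in time. At almost every time, each derivative $\dot\kappa_i$ equals $Q(Y)$ for some unit eigenvector of $\kappa_i$. Furthermore, if $Q_i$ is the value of $Q$ for the $i$'th vector of an orthonormal eigenbasis $(e_i)$, then:
$$\dot\Theta=\sum_{i=1}^n\frac{Q_i(Y)}{1+\kappa_i^2}.\tag{3.2}$$
We thus have two criteria, in terms of the $h$-unit normal $Y$ and a constant $c>0$.

(a) If $Q(Y)\geq c$ whenever $\nu\in\mathcal U$, then $h$ is focusing over $\mathcal U$ for every $F$.

(b) If $\dot\Theta\geq c$ whenever $\nu\in\mathcal U$, then $h$ is focusing over $\mathcal U$ for every $F_\theta$. This holds because $\Theta$ is $1$-Lipschitz in each variable.

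Note also that replacing $h$ by $\rho^{-2}h$ replaces $Y$ by $\rho Y$.

**Lemma 3.1.** *Let $V_1,\dots,V_m$ be vector fields along $\Sigma$. Let $J=(\langle V_a,\nu\rangle)_a$ be nowhere zero, and let $j=J/|J|$. Then:*
$$Q\Big(\sum_aj_aV_a\Big)=\sum_aj_aQ(V_a)+|J|\,|e(j)|^2.$$

**Proof:** Since $|j|=1$, we have $j\cdot e(j)=0$ and $j\cdot\operatorname{Hess}^\Sigma j(e,e)=-|e(j)|^2$. After summation over $a$, the last two terms of (3.1) give $2|J||e(j)|^2-|J||e(j)|^2$. $\square$

In the rest of this part, $U\subset N$ is open and relatively compact. All estimates are over $U$, and their constants do not depend on $\Sigma$.

### 3.2 Symmetric Spaces and Non-Negative Curvature.

**Lemma 3.2.** *Let $X$ be a symmetric space or have non-negative sectional curvature. Let $\psi$ be a smooth function on $N$, and let $\eta>0$. There is a metric $h$ whose unit normal satisfies:*
$$Q(Y)\geq w\,\big(\operatorname{Hess}\psi(e,e)-\eta+\eta^{-1}\kappa^2\big),$$
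*where $w$ does not depend on $e$ and is bounded below by a positive constant.*

**Proof:** We first find a metric $h_0$ whose unit normal $Y_0$ satisfies $Q(Y_0)\geq c_0\kappa^2$, with $c_0>0$. In non-negative curvature, the product metric has this property.

If $X$ is symmetric, then so is $N$. Let $V_1,\dots,V_m$ be a basis of its Killing fields. They span every tangent space, so $\sum V_a\otimes V_a$ is dual to a metric $h_0$. Its unit normal is $Y_0=\sum j_aV_a$, and by Lemma 3.1:
$$Q(Y_0)=|J||e(j)|^2.$$
At a given point there is a Killing field $V=\sum c_aV_a$, the infinitesimal transvection, with $V=e$ and $\nabla V=0$. Its coefficients are bounded over $U$. At this point, $\langle V,\nu\rangle$ vanishes and has derivative $-\kappa$ along $e$. Hence $\sum c_ae(j_a)=-\kappa/|J|$, and $Q(Y_0)\geq c_0\kappa^2$ follows.

Now let $\phi_0=\langle Y_0,\nu\rangle$. This is a smooth positive function of the point and of $\nu$, so $|e(\log\phi_0)|\leq C(1+|\kappa|)$. Let:
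$$\rho=1+\epsilon\exp(\Lambda\psi),\qquad h=\rho^{-2}h_0,\qquad w=\epsilon\Lambda\exp(\Lambda\psi)\phi_0.$$
By (3.1):
$$Q(Y)=\rho\,Q(Y_0)+w\Big(\operatorname{Hess}\psi(e,e)+\Lambda e(\psi)^2+2e(\psi)e(\log\phi_0)+\kappa\,\nu(\psi)\Big).$$
The two middle terms of the bracket sum to at least $-2C^2(1+\kappa^2)/\Lambda$. The last term is at least $-\eta/2-\nu(\psi)^2\kappa^2/(2\eta)$. Taking $\Lambda=4C^2/\eta$ gives:
$$Q(Y)\geq c_0\kappa^2+w\big(\operatorname{Hess}\psi(e,e)-\eta-C'\kappa^2\big),$$
where $C'$ does not depend on $\epsilon$. It remains to choose $\epsilon$ so small that $w(C'+\eta^{-1})\leq c_0$. $\square$

**Proof of Theorem 1.1(i):** Suppose that $u$ and $v$ have compact contact along $Z$. Since $Z\neq X$, it lies in the interior of a compact, connected, smooth domain with non-empty boundary. Solving Poisson's equation there gives a smooth function $\chi$ with $\Delta\chi=1$ near $Z$. Let $\psi=\chi+Mz^2$, where $2M\geq|\operatorname{Hess}\chi|$. If $\nu_X$ is the horizontal part of $\nu$, then near $\Gamma$:
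$$\sum_i\operatorname{Hess}\psi(e_i,e_i)=1-\operatorname{Hess}\chi(\nu_X,\nu_X)+2M|\nu_X|^2\geq1.$$
Apply Lemma 3.2 with $\eta\leq1/(2n)$ and $\eta^{-1}\geq|\operatorname{Hess}\psi|$. When $b\geq a$, we have $(a+b\kappa^2)/(1+\kappa^2)\geq a$. Thus, by (3.2):
$$\dot\Theta\geq w\sum_i\big(\operatorname{Hess}\psi(e_i,e_i)-\eta\big)\geq w/2.$$
By criterion (b), this contradicts Lemma 2.4(i). $\square$

### 3.3 Arbitrary Manifolds.

**Proof that (C) suffices in Theorem 1.4:** Suppose that there is compact contact along $Z$. Let $\chi$ have positive definite Hessian near $Z$, and let $\psi=\chi+z^2$. In case (i), Lemma 3.2 with small $\eta$ and criterion (a) contradict Lemma 2.4(i).

In case (ii), both $F$ and $\widetilde F$ are cones. Take the conformal metric for which $Y=\rho\nu$, where $\rho=\exp(\Lambda\psi)$. For large $\Lambda$:
$$Q(Y)\geq\rho\big(R_e+\Lambda\operatorname{Hess}\psi(e,e)+\Lambda\kappa\,\nu(\psi)\big)\geq c+a\kappa.$$
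Here $c>0$, and $a=\Lambda\rho\,\nu(\psi)$ is bounded and does not depend on $e$. Integration gives $\kappa_i(\ell)\geq\exp(\int_0^\ell a)\,\kappa_i(0)+c'\ell$ for all $i$, with $c'>0$. The metric is thus focusing for $F$, which again contradicts Lemma 2.4(i). $\square$

For special Lagrangian curvature, nearly vertical hypersurfaces can be focused in any manifold.

**Lemma 3.3.** *Let $X$ and $\theta$ be arbitrary. For some $\eta>0$, there is a metric which is focusing for $F_\theta$ over the subset $\{|\nu_z|<\eta\}$ of the unit bundle of $U$.*

**Proof:** Define $h_0$ by adding $\Lambda^2\partial_z\otimes\partial_z$ to the dual of the product metric. Its unit normal is:
$$Y_0=(\nu+\Lambda^2\nu_z\partial_z)/\phi_0,\qquad\phi_0=\sqrt{1+\Lambda^2\nu_z^2}.$$
Let $e_z=\langle e,\partial_z\rangle$, so that $e(\nu_z)=-\kappa e_z$. Lemma 3.1, applied to the fields $\nu$ and $\Lambda\partial_z$, gives:
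$$Q(Y_0)=\phi_0^{-1}(\kappa^2+R_e)+\phi_0^{-3}\Lambda^2\kappa^2e_z^2.$$
Let $\rho=\exp(\Lambda z)$ and $h=\rho^{-2}h_0$. By (3.1):
$$Q(Y)=\rho\Big(\kappa^2+R_e+\Lambda^2e_z^2(1+\kappa^2)+O_\Lambda(|\nu_z|)(1+\kappa^2)\Big).$$
Over an orthonormal eigenbasis, $e_z^2$ sums to $1-\nu_z^2$. Hence:
$$\dot\Theta\geq\rho\big(\Lambda^2-n\sup|R_e|-O_\Lambda(|\nu_z|)\big).$$
We take $\Lambda$ large, then $\eta$ small, and apply criterion (b). $\square$

## 4 - Strong Comparison.

### 4.1 The Operator in Coordinates.

In a chart of $X$, the principal curvatures of a graph with gradient $p$ and second derivative $M$ at $x$ are the eigenvalues of:
$$S=G^T(M+b)G.$$
Here $G$ is invertible, $b$ is symmetric, and both are smooth functions of $(x,p)$. We write $\Theta(x,p,M)=\operatorname{tr}\arctan S$.

The next lemma expresses the uniform ellipticity of the equation along the Gauss lift, as used in [11]. The change of variable is the Lewy transformation, as in Yuan [13].

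**Lemma 4.1.** *Let $(x,p)$ range over a compact convex set, and fix a symmetric matrix $M_0$.*

*(i) $\Theta$ is Lipschitz in $(x,p)$, uniformly in $M$.*

*(ii) There is $c>0$ such that, whenever $I\leq M_1\leq M_2$:*
$$\Theta(x,p,M_2-M_0)-\Theta(x,p,M_1-M_0)\geq c\operatorname{tr}(M_1^{-1}-M_2^{-1}).$$

**Proof:** We have $d\Theta=\operatorname{tr}((I+S^2)^{-1}dS)$. For fixed $M$, $dS=\alpha^TS+S\alpha+G^T(db)G$, where $\alpha=G^{-1}dG$. Since $S(I+S^2)^{-1}$ is bounded, (i) follows.

Now let $M=T^{-1}-M_0$, where $0<T\leq I$. The derivative of $\Theta$ with respect to $T$ is $-\operatorname{tr}(\Pi\,dT)$, where:
$$\Pi^{-1}=(G^{-1}T)^T(I+S^2)(G^{-1}T).$$
Both $G^{-1}T$ and $SG^{-1}T=G^T(I+(b-M_0)T)$ are bounded. Hence $\Pi\geq cI$, and (ii) follows by integration. $\square$

### 4.2 The Contact Set is Open.

**Lemma 4.2.** *Let $\theta$ be supercritical. Let $u\leq v$ be a subsolution and a supersolution for $F_\theta$ which satisfy (2.1) near every point of $Z=\{u=v\}\cap\Omega$. Then $Z$ is open.*

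**Proof:** Replacing $(u,v)$ by $(-v,-u)$ if necessary, we assume that $\theta>(n-2)\pi/2$. Every $\kappa\in F_\theta$ then satisfies $\arctan\kappa_i>\theta-(n-1)\pi/2>-\pi/2$. Its components are therefore uniformly bounded below.

**First step: We fix coordinates and constants.**

Suppose that $Z$ is not open. Some ball in its complement then touches it. Take coordinates $y$, centred at a point of contact, in which this ball is $\{y_1>0\}$. Set $x_1=y_1-2|y|^2$ and $x'=(y_2,\dots,y_n)$. Near $0$:
$$0\in Z\subset\{x_1\leq-|x|^2\}.$$
Choose $L\geq2$ such that $u(x)-v(y)\leq(L-2)|x-y|$ near $0$. Choose $K\geq1$ such that, near $0$:
$$\Theta(x,p,M)\geq\theta,\quad|p|\leq11L\quad\Longrightarrow\quad M\geq(1-K)I.\tag{4.1}$$
Let $B$ be a closed ball about $0$, of radius $\rho\leq1/K$, in which all this holds. Define:
$$K_1=5L/\rho^2,\qquad\omega(x)=\tfrac12K|x|^2+\tfrac12K_1x_1^2,$$
$$\Psi(x,y)=u(x)+\omega(x)-v(y)-\omega(y)-L|x-y|.$$
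On $B\times B$:
$$\Psi(x,y)\leq-|x-y|+\tfrac12K_1(x_1+y_1)(x_1-y_1).\tag{4.2}$$
For $x_1>y_1$, let $\sigma(x,y)=\Psi(x,y)/(x_1-y_1)$. For $a\in B$, let $\sigma^*(a)$ be the upper limit of $\sigma(x,y)$ as $x,y\to a$ in $B$. The function $\sigma^*$ is upper semicontinuous and equals $-\infty$ outside $Z$. By (4.2):
$$\sigma^*(a)\leq K_1a_1-1.\tag{4.3}$$

**Second step: We show that $\sigma^*(0)\geq-4L$.**

Otherwise, taking $y=0$ gives $u(x)-u(0)\leq L|x|-4Lx_1$ for small $x$ with $x_1>0$. We also have $u(x)-u(0)\leq L|x|$ for all small $x$. Together these give, near $0$:
$$u(x)-u(0)\leq L|x'|-2Lx_1-L|x_1|.$$
Let $\varphi=u(0)-2Lx_1-Kx_1^2+j|x'|^2$. On a small closed ball, independent of $j$:
$$u-\varphi\leq L|x'|-j|x'|^2-\tfrac12L|x_1|.$$
The maximum of $u-\varphi$ on this ball is non-negative. At a maximum point we thus have $|x'|\leq L/j$ and $|x_1|\leq2L/j$. For large $j$, this point is interior and $|D\varphi|\leq5L$ there. However, $D^2\varphi$ has the eigenvalue $-2K$, contrary to (4.1).

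**Third step: We double the variables.**

Let $\sigma_0=\max_B\sigma^*\in[-4L,-1]$, and fix $\eta\in(0,1/4)$. For $\delta>0$, define:
$$\beta(\xi)=L|\xi|+(\sigma_0-\eta)\xi_1+\frac{|\xi|^2}{2\delta},\qquad\Phi(x,y)=(u+\omega)(x)-(v+\omega)(y)-\beta(x-y).$$
When $x_1>y_1$:
$$\Phi=(\sigma-\sigma_0+\eta)(x_1-y_1)-\frac{|x-y|^2}{2\delta}.\tag{4.4}$$
There are pairs with $|x-y|\to0$ and $\sigma\to\sigma_0$. By (4.2), $|x-y|/(x_1-y_1)$ stays bounded along them, so $\Phi$ is eventually positive. On the other hand, (4.2) gives $\Phi\leq0$ when $x_1=y_1$. The maximum of $\Phi$ on $\{x,y\in B,\ x_1\geq y_1\}$ is thus positive, and is attained at a pair $(x,y)$ with $x_1>y_1$ and $\sigma(x,y)>\sigma_0-\eta$.

Let $r=|x-y|$. Along a sequence $\delta\to0$, both $x$ and $y$ tend to a point $a$ with $\sigma^*(a)\geq\sigma_0-\eta$. Then $a\in Z$, and (4.3) gives $-4L\leq K_1a_1\leq0$. Hence $|a|^2\leq4L/K_1<\rho^2$, so $x$ and $y$ are eventually interior to $B$. Eventually also $\sigma(x,y)\leq\sigma_0+\eta$, and (4.4) gives:
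$$r\leq4\eta\delta.\tag{4.5}$$
Let $p=D\beta(x-y)-D\omega(x)$ and $q=D\beta(x-y)-D\omega(y)$. For small $\delta$, we have $|D\beta(x-y)|\leq5L+2$ and $|D\omega(x)|\leq4L+2$. Thus $|p|\leq11L$ and $|p-q|\leq(K+K_1)r$.

**Final step: We estimate the difference of the phases.**

Let $e=(x-y)/r$, and let:
$$P=D^2\beta(x-y)=\delta^{-1}I+Lr^{-1}(I-e\otimes e).$$
The theorem on sums [2, Theorem 3.2] provides symmetric matrices $M_1$ and $M_2$ with the following properties. Paired with $D\beta(x-y)$, they lie respectively in the closed superjet of $u+\omega$ at $x$ and in the closed subjet of $v+\omega$ at $y$. Moreover, for all $\xi$ and $\zeta$:
$$\langle M_1\xi,\xi\rangle-\langle M_2\zeta,\zeta\rangle\leq2\langle P(\xi-\zeta),\xi-\zeta\rangle.\tag{4.6}$$
With $M_0=D^2\omega$, we therefore have:
$$\Theta(x,p,M_1-M_0)\geq\theta\geq\Theta(y,q,M_2-M_0).$$
By (4.1), $M_1\geq I$, and by (4.6), $M_2\geq M_1$. Minimising over $\zeta$ in (4.6) gives $M_1\leq(M_2^{-1}+(2P)^{-1})^{-1}$. Thus:
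$$M_1^{-1}-M_2^{-1}\geq(2P)^{-1}\geq\tfrac12\delta\,e\otimes e.$$
By Lemma 4.1 and (4.5):
$$0\geq\Theta(y,q,M_2-M_0)-\Theta(x,p,M_1-M_0)\geq\tfrac12c\delta-Cr\geq(\tfrac12c-4C\eta)\delta.$$
The constants $c$ and $C$ depend on neither $\eta$ nor $\delta$. For small $\eta$, this is a contradiction. $\square$

**Proof of Theorem 1.2:** Since $u\leq v$ and one of them is locally Lipschitz, (2.1) holds. The set $Z$ is closed in $\Omega$, and it is open by Lemma 4.2. $\square$

**Proof of Theorem 1.1(ii):** Suppose that there is compact contact along $Z$. Lemmas 3.3 and 2.4(ii) give (2.1), so $Z$ is open by Lemma 4.2. Since $X$ is connected, $Z=X$. This is impossible, as $\partial\Omega\neq\emptyset$. $\square$

## 5 - The Dirichlet Problem.

In this part, $\Omega\subset\mathbb R^n$ is smooth and has diameter $D$, and $d$ is the signed distance to $\partial\Omega$, positive inside. The barriers are modelled on those of Serrin [10]; see also [4, Chapter 14].

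### 5.1 Existence.

**Lemma 5.1.** *Suppose that $\sum\arctan\mu_i\geq\theta$ on $\partial\Omega$, and let $g$ be smooth on $\overline\Omega$. There is $K\geq1$ such that, for every smooth increasing function $\psi$, the function $g-\psi(d)$ is a subsolution wherever:*
$$\psi'\geq K,\qquad-\psi''\geq K(\psi')^2.$$
*If $g$ is constant, the second condition may be weakened to $-\psi''\geq K\psi'$.*

**Proof:** Let $x\in\Omega$, and let $y$ be a nearest boundary point. The function $\tilde d=d(x)+d(\cdot-x+y)$ is smooth near $x$. Since $d$ is $1$-Lipschitz, $\tilde d$ touches $d$ from above at $x$. It thus suffices to check the inequality at $x$ for $w=g-\psi(\tilde d)$.

At $x$, $D\tilde d$ is a unit vector $\mathsf n$. The matrix $B=-D^2\tilde d$ annihilates $\mathsf n$ and has eigenvalues $\mu_i(y)$ on $\mathsf n^\perp$. Let $P=\psi'$, let $W=\sqrt{1+|Dw|^2}$, and let $G=(I+Dw\otimes Dw)^{-1/2}$. The curvatures of $w$ are the eigenvalues of:
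$$W^{-1}G(D^2g+PB)G+|\psi''|\,W^{-1}G\mathsf n\otimes G\mathsf n.$$
For large $P$, we have $W=P+O(1)$, and $G$ differs from the projection onto $\mathsf n^\perp$ by $O(P^{-1})$. The first term is thus $B+O(P^{-k})$, with $k=1$. If $g$ is constant, it equals $PB/W$, and we may take $k=2$.

The second term is non-negative, with trace at least $|\psi''|W^{-3}$. The derivative of $\operatorname{tr}\arctan$ is uniformly positive definite on bounded sets. Hence:
$$\Theta(\kappa[w])\geq\theta-CP^{-k}+c\min(1,|\psi''|P^{-3}).$$
The lemma follows on taking $K$ large. $\square$

**Proof of sufficiency in Theorem 1.3:** By comparison, solutions depend continuously on their boundary values in the uniform norm. Uniform limits of solutions are solutions. We may thus assume that the data $g$ is smooth on $\overline\Omega$. Choose $K$ to suit both cases of Lemma 5.1, and define:
$$\psi_1(t)=K^{-1}\log(1+Mt),\qquad\psi_2(t)=e^{KD}(1-e^{-Kt}),\qquad t_0=1/(2K^2).$$
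Then $\min g-\psi_2(d)$ is a subsolution in $\Omega$. If $M\geq2K^2$, then $g-\psi_1(d)$ is a subsolution in $\{d<t_0\}$. Take $M$ so large that the second function is less than the first on $\{d=t_0\}$. Their maximum in $\{d\leq t_0\}$, extended by the first function, is a continuous subsolution with boundary values $g$.

The same construction for $-\theta$ and $-g$ yields a supersolution. Given comparison and such a pair of barriers, Perron's method [2, Theorem 4.1] produces a continuous solution with boundary values $g$. It is unique by Theorem 1.1. $\square$

### 5.2 Non-Existence.

**Lemma 5.2.** *Let $u$ be a subsolution for $F_\theta$, and let $\tau>0$. Let $\rho$ be smooth near $x\in\Omega$, with $|D\rho|=1$. Suppose that $u+\sqrt{2\rho/\tau}$ has a local maximum on $\{\rho\geq0\}$ at $x$. Let $\lambda_i$ be the eigenvalues of $-D^2\rho(x)$ on $(D\rho)^\perp$, and let $W=\sqrt{1+2\tau\rho(x)}$. Then:*
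$$\sum_{i=1}^{n-1}\arctan(\lambda_i/W)+\arctan(\tau/W^3)\geq\theta.\tag{5.1}$$

**Proof:** Let $m$ be the maximum value. The function $\rho-\tau(z-m)^2/2$ has a local maximum, equal to $0$, on the subgraph at $(x,u(x))$. Its level set has principal curvatures $\lambda_i/W$ and $\tau/W^3$. We conclude by Lemma 2.1. $\square$

**Proof of necessity in Theorem 1.3:** Changing the sign of $u$ if necessary, we assume that $\theta\geq0$. Suppose that $\sum\arctan\mu_i(x_0)<\theta$. Choose $\tau>0$ such that:
$$\sum\arctan\mu_i(x_0)+\arctan\tau<\theta.$$
Let $B_a$ be the ball of radius $a$ about $x_0$. For small $a$, and for every $\epsilon>0$, (5.1) fails for $\rho=d-\epsilon$ throughout $B_a\cap\{d\geq\epsilon\}$.

Let $u\in C(\overline\Omega)$ be a solution which vanishes on $\partial\Omega\setminus B_a$, and let $r=|x-x_0|$. For $\rho=r-a$ and the parameter $1/(2a)$, the left hand side of (5.1) is:
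$$-(n-1)\arctan\frac1{rW}+\arctan\frac1{2rW}<0.$$
The maximum of $u+2\sqrt{a(r-a)}$ on $\overline\Omega\setminus B_a$ is therefore attained on $\partial\Omega$. Hence $u\leq2\sqrt{aD}$ on this set.

Likewise, the maximum of $u+\sqrt{2(d-\epsilon)/\tau}$ on $\overline B_a\cap\{d\geq\epsilon\}$ is attained on $\partial B_a$. Letting $\epsilon\to0$ gives:
$$u(x_0)\leq2\sqrt{aD}+\sqrt{2a/\tau}.$$
Data supported in $B_a$ which exceed this bound at $x_0$ thus admit no solution. $\square$

## 6 - Obstructions to Comparison.

### 6.1 The Necessity of Condition (C).

The compact set constructed here is a form of the core of Harvey and Lawson [6].

Suppose that (C) fails for a compact set $K\subset\Omega$. Let $SK$ be the unit tangent bundle over $K$. The space of functions $e\mapsto\operatorname{Hess}f(e,e)$, for $f\in C^\infty(X)$, misses the open cone of positive functions in $C(SK)$. By the Hahn–Banach theorem, it is annihilated by a probability measure $m$. Let $Z\subset K$ be the projection of the support of $m$.

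We claim that $f|_Z$ has no local maximum at a point $x$ where $\operatorname{Hess}f>0$. Otherwise, after a perturbation, $f$ is smooth and has positive definite Hessian on a closed ball $B$ about $x$, with $f(x)=0$ and $f<-\eta<0$ on $Z\cap\partial B$. Let $\chi$ be smooth, convex and non-decreasing, with $\chi=0$ on $(-\infty,-\eta]$ and $\chi'(0)>0$. The function $\chi\circ f$, extended by zero outside $B$, is smooth near $Z$. Its Hessian is non-negative on $Z$ and positive definite at $x$. This contradicts the choice of $m$.

Now let $F$ be the cone $\{\max_i\kappa_i\geq0\}$, and let $u$ be the indicator function of $Z$. A function which touches $u$ from above at a point of $Z$ has a local minimum on $Z$ there. By the claim, its Hessian is not negative definite, so its curvatures lie in $F$. Thus $u$ is a subsolution. Since $v=0$ is a supersolution, comparison fails. This completes the proof of parts (i) and (ii) of Theorem 1.4. $\square$

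### 6.2 A Cartan–Hadamard Example.

Give the plane the complete metric $dr^2+r^2e^{2r^2}d\vartheta^2$, whose curvature is $-(6+4r^2)$. The circle of radius $r$ has curvature $k=r^{-1}+2r$. The graph of a radial function $w$ has principal curvatures $y'$ and $ky$, where $y=w'/\sqrt{1+(w')^2}$.

Let $F=\{\max(\kappa_1,\kappa_2)\geq3\}$ and $\Omega=\{3/4<r<2\}$, and define:
$$y=3r-2\quad(r<1),\qquad y=3/k\quad(r>1).$$
For $r<1$, we have $y'=3$ and $ky<3$. For $r>1$, we have $ky=3$ and $y'<0$. The derivative $w'$ is comparable to $|r-1|^{-1/2}$ near $r=1$. We thus obtain a continuous function $w$ which is a classical solution away from $r=1$. Define:
$$u=w+1_{\{r\geq1\}},\qquad v=w+1_{\{r>1\}}.$$
Since $w'\to+\infty$ on both sides of $r=1$, no $C^2$ function touches $u$ from above, or $v$ from below, along this circle. Thus $u$ is a subsolution and $v$ is a supersolution. They agree on $\partial\Omega$, but $u>v$ on $\{r=1\}$. This proves part (iii) of Theorem 1.4. $\square$
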